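\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\Inf}{Inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp asymptotics for the Bohr-Agler radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bohr radius $K(\mA_d)$ of the Schur-Agler class of the
polydisk $\D^d$ satisfies
\[
d\,K(\mA_d)^2=\log d-\log\log d-\log 4+\frac{\log\log d}{\log d}
+O\left(\frac1{\log d}\right).
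\]
The lower bound rests on a near-orthogonality property of the terms in a
transfer function realization. The upper bound combines Gauss sums with a
one-variable theorem of Bombieri and Bourgain, and it also applies to the
classical Bohr radius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the absolute convergence of power series which satisfy
von Neumann's inequality in many variables.

Write $\Sz_d$ for the Schur class, the analytic functions on $\D^d$ bounded by
$1$. The \emph{Agler norm} $\|f\|_A$ is the supremum of $\|f(T)\|$ over
$d$-tuples $T$ of commuting strict contractions, and the \emph{Agler class}
$\mA_d\subset\Sz_d$ is its closed unit ball. For $f=\sum_\al f_\al z^\al$ put
\[
M_r(f)=\sum_{\al\ne0}|f_\al|r^{|\al|},\qquad \|f_r\|_1=|f_0|+M_r(f).
\]
The \emph{Bohr radius} $K_d$ is the largest $r$ such that $\|f_r\|_1\le1$
throughout $\Sz_d$. The \emph{Bohr-Agler radius} $K(\mA_d)\ge K_d$, introduced
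by Knese \cite{Knese}, is defined in the same way with $\mA_d$ in place of
$\Sz_d$.

Building on \cite{BK} and \cite{DFOOS}, Bayart, Pellegrino and
Seoane-Sep\'ulveda \cite{BPS} proved $K_d\sim\sqrt{\log d/d}$. Pellegrino and
Teixeira \cite{PT} recently refined this to $dK_d^2=\log d+O(\log\log d)$.
For the Agler class, Knese proved $dK(\mA_d)^2\le(e+o(1))\log d$. He also
obtained a lower bound from the inequality \cite[Lemma 2.1]{Knese}
\begin{equation}\label{knese}
\sum_{|\al|=k+1}|f_\al|\le(1-|f_0|^2)\binom{d+k-1}{k}^{1/2}
\qquad(f\in\mA_d,\ k\ge0).
\end{equation}
Allu, Manna and Pal \cite{AMP} have extended both of his bounds to $\ell^p$
sums. The factor $e$ can be removed with the random unitary chains behind
\cite[Theorem C]{PT}, since the bound on their supremum norm also bounds their
Agler norm. Those chains and \eqref{knese} give the best estimates we can
extract from earlier work:
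\[
\log d-\tfrac32\log\log d-O(1)\ \le\ dK(\mA_d)^2\ \le\
\log d+\tfrac12\log\log d+O(1).
\]

Our main result reduces this gap to $O(1/\log d)$. Throughout, $d$ is
sufficiently large, and $c$ and all implied constants are absolute.

\begin{theorem}\label{main}
Let $W>0$ be the solution of $We^W=d/4$. Then
\[
W-\frac cW\ \le\ dK(\mA_d)^2\ \le\ W-\frac1W+\frac c{W^2}.
\]
In particular,
\[
dK(\mA_d)^2=\log d-\log\log d-\log4+\frac{\log\log d}{\log d}
+O\left(\frac1{\log d}\right).
\]
\end{theorem}

Thus $W$ approximates $dK(\mA_d)^2$ with an error of exact order $1/\log d$.
Since $K_d\le K(\mA_d)$, half of the theorem passes to the Schur class.

\begin{corollary}\label{classical}
$dK_d^2\le\log d-\log\log d-\log4+o(1)$.
\end{corollary}

We do not prove the reverse of this inequality. Theorem \ref{main} follows
from two matching estimates for $M_r$, which we state in the range
\begin{equation}\label{range}
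\tfrac12\log d\le\la\le2\log d,\qquad\text{where }\la:=dr^2.
\end{equation}

\begin{theorem}\label{sumupper}
Assume \eqref{range}. Every $f\in\mA_d$ satisfies
\[
M_r(f)\le\left(1+\frac c\la\right)(1-|f_0|^2)\,re^{\la/2}.
\]
\end{theorem}

Summing \eqref{knese} over $k$ gives this only up to a factor of order
$\la^{1/4}$. To remove that factor we treat all degrees together and cut the
realization formula at many places at once.

\begin{theorem}\label{sumlower}
Assume \eqref{range}. There is a polynomial $p\in\mA_d$ with
$|p_0|\le d^{-1/3}$ and
\[
M_r(p)\ge\left(1+\frac1{2\la}-\frac c{\la^2}\right)re^{\la/2}.
\]
\end{theorem}

Like the examples of Maurizi and Queff\'elec \cite{MQ} used in \cite{Knese},
the polynomial $p$ is a chain of unitary and diagonal matrices. Our chain may
skip blocks of variables, and the skips are weighted by the coefficients of a
one-variable Schur function supplied by Bombieri and Bourgain \cite{BB}.

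\section{Products with a factor of bounded Agler norm}\label{sec:product}

For a polynomial $a$ with coefficients in a Hilbert space, let
$\|a\|_2^2=\sum_\al|a_\al|^2$. We identify a subset $S$ of
$[d]=\{1,\dots,d\}$ with its indicator multi-index, and define the
\emph{influences}
\[
\Inf_j(a)=\sum_{S\subset[d],\ S\ni j}|a_S|^2,
\qquad\text{so that}\qquad
\sum_j\Inf_j(a)\le(\deg a)\|a\|_2^2.
\]
A polynomial is \emph{multi-affine} if only these multi-indices occur in it.
Fix
\[
N=\lfloor2\log d\rfloor,\qquad m=\lfloor10^{-4}\log d\rfloor,\qquad
\Lambda=(8N/m)^m .
\]
Then $2^m\le\Lambda$ and $N^2\Lambda^2\le d^{0.01}$. A set with at most $2N$
elements has at most $(2eN/m)^m\le\Lambda$ subsets of size at most $m$.

In this section $a$ is a polynomial of degree at most $N$ with values in a
Hilbert space $\mH$, and $b$ is a polynomial of degree at most $m$ with values
in $\mH^*$. Each coefficient of the scalar polynomial $ba$ is a sum of at most
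$\Lambda$ products $b_\beta a_\al$. Hence
\begin{equation}\label{crude}
\|ba\|_2^2\le\Lambda\sum_{\al,\beta}|b_\beta a_\al|^2
\le\Lambda\|a\|_2^2\|b\|_2^2 .
\end{equation}
Our aim is to replace $\Lambda$ by essentially $1$ when the Agler norm of $a$
is under control.

\begin{lemma}\label{key}
Suppose that every term of $a$ has degree greater than $m$, and that
$\|\langle a,e\rangle\|_A\le R$ for all unit vectors $e\in\mH$. Then there is
a set $E\subset[d]$ with $\#E\le Nd^{0.9}$ such that
\[
\Big(\sum_{S\subset[d]\setminus E}|(ba)_S|^2\Big)^{1/2}
\le\Big((1+2d^{-0.01})\|a\|_2+d^{-3/4}R\Big)\|b\|_2 .
\]
\end{lemma}

We need three preliminary lemmas. Let $H_a$ be the Hankel matrix with rows
indexed by $S\subset[d]$ and columns indexed by $S'\subset[d]$ with
$1\le\#S'\le m$, whose entry is $a_{S\cup S'}$ if $S\cap S'=\emptyset$ and $0$
otherwise. It acts from $\ell^2$ to $\ell^2\otimes\mH$. The first lemma is
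modeled on the contraction formulas behind the fourth moment theorem of Nualart
and Peccati \cite{NP}.

\begin{lemma}\label{product}
$\big(\sum_{S\subset[d]}|(ba)_S|^2\big)^{1/2}
\le\big(\|a\|_2+2^{m/2}\|H_a\|\big)\|b\|_2$.
\end{lemma}

\begin{proof}
We may replace $a$ and $b$ by their multi-affine parts and then estimate
$\|ba\|_2$. For $\kappa\in\N^d$ let
$g^\kappa=\sum_{\al,\beta}b_{\beta+\kappa}a_{\al+\kappa}z^{\al+\beta}$. As
$g^0=ba$,
\[
\|ba\|_2^2\le\sum_\kappa\|g^\kappa\|_2^2
=\sum_{\al+\beta=\al'+\beta'}(b_\beta a_\al)\overline{(b_{\beta'}a_{\al'})}
\prod_{j=1}^d\big(1+\min(\al_j,\beta_j,\al'_j,\beta'_j)\big).
\]
The product over $j$ also counts the solutions $\mu,\nu,\gamma,\delta\in\N^d$
of
\[
\al=\mu+\gamma,\quad\beta=\nu+\delta,\quad
\al'=\mu+\delta,\quad\beta'=\nu+\gamma .
\]
Indeed, $\mu$ determines the solution, and $\mu_j$ runs from
$\max(0,\al_j-\beta'_j)$ to $\min(\al_j,\al'_j)$. Use superscripts for
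coordinates in an orthonormal basis of $\mH$, and put
\[
G^{ii'}_{\mu\nu}=\sum_\gamma a^i_{\mu+\gamma}\overline{b^{i'}_{\nu+\gamma}} .
\]
Then
\[
\|ba\|_2^2\le\sum_{\mu,\nu,\gamma,\delta}
(b_{\nu+\delta}a_{\mu+\gamma})\overline{(b_{\nu+\gamma}a_{\mu+\delta})}
=\sum_{\mu,\nu,i,i'}G^{ii'}_{\mu\nu}\overline{G^{i'i}_{\mu\nu}}
\le\|G\|_{\ell^2}^2 .
\]
The part of $G$ with $\gamma=0$ has norm $\|a\|_2\|b\|_2$. For fixed $\nu$ and
$i'$, the remaining part is $H_a$ applied to the vector
$(\overline{b^{i'}_{\nu+\gamma}})_{\gamma\ne0}$. The squared norms of these
vectors add up to at most $2^m\|b\|_2^2$.
\end{proof}

The next lemma gains one factor of $\eta$ from each of two polynomials with
small influences. It uses nilpotent tuples in the style of Varopoulos
\cite{Var}. Escudero Guti\'errez \cite{EG} used such tuples to bound influences
of completely bounded polynomials.

\begin{lemma}\label{double}
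Let $u,v$ be scalar multi-affine polynomials without constant term, with
$\deg u\le N$, $\deg v\le m$, and all influences at most $\eta^2$, where
$\eta>0$. Then for every scalar polynomial $p$,
\[
\Big|\sum_{S\cap S'=\emptyset}p_{S\cup S'}u_Sv_{S'}\Big|
\le N^2\Lambda\eta^2\|p\|_A .
\]
\end{lemma}

\begin{proof}
It suffices to prove this without the factor $N^2$ when $u$ and $v$ are
homogeneous, of degrees $s,t\ge1$. Take a Hilbert space with orthonormal basis
$\{e_S:\#S<s\}\cup\{y\}$. Set $X_jy=0$, set $X_je_S=0$ if $j\in S$, and for
$j\notin S$ set
\[
X_je_S=\begin{cases}
e_{S\cup\{j\}}&\text{if }\#S<s-1,\\
\eta^{-1}u_{S\cup\{j\}}\,y&\text{if }\#S=s-1.
\end{cases}
\]
The $X_j$ commute, and they are contractions because $\Inf_j(u)\le\eta^2$.
Also $\langle X^\al e_\emptyset,y\rangle=u_\al/\eta$ for all $\al\in\N^d$.
Build $X'_j$, $e'_\emptyset$, $y'$ from $v$ in the same way.

Given $J\subset[d]$, let $T_j=X_j\otimes I$ for $j\notin J$ and
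$T_j=I\otimes X'_j$ for $j\in J$. These are commuting contractions, so
\[
\Big|\sum_{S\subset[d]\setminus J,\ S'\subset J}p_{S\cup S'}u_Sv_{S'}\Big|
=\eta^2\big|\langle p(T)(e_\emptyset\otimes e'_\emptyset),y\otimes y'\rangle\big|
\le\eta^2\|p\|_A .
\]
Now put each $j$ in $J$ independently with probability $m/N$, and average the
sum on the left. Every disjoint pair with $\#S=s$ and $\#S'=t$ occurs with the
same probability
\[
(1-m/N)^s(m/N)^t\ge4^{-m}(m/N)^m\ge1/\Lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{hankel}
Let $p$ be a scalar polynomial whose terms have degrees in $(m,N]$ and whose
influences are at most $\tau^2$. Then for every $\eta>0$,
\[
\|H_p\|\le N^2\Lambda\big(\eta^2\|p\|_A+\tau/\eta\big).
\]
\end{lemma}

\begin{proof}
We must bound $\sum_{S\cap S'=\emptyset}p_{S\cup S'}u_Sv_{S'}$ for unit vectors
$u,v$, which we view as multi-affine polynomials. Only rows with
$1\le\#S\le N$ can be nonzero, so we may assume that $u$ is supported on them.
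Let $J$ be the set of $j$ with $\Inf_j(u)>\eta^2$ or $\Inf_j(v)>\eta^2$. Then
$\#J\le2N/\eta^2$.

The terms with $S\cup S'$ disjoint from $J$ contribute at most
$N^2\Lambda\eta^2\|p\|_A$. This is Lemma \ref{double}, applied after setting
the variables in $J$ to zero in $u$ and $v$. Each coefficient of $p$ occurs at
most $\Lambda$ times in $H_p$, so by Cauchy-Schwarz the other terms contribute
at most
\[
\Big(\Lambda\sum_{j\in J}\Inf_j(p)\Big)^{1/2}\le\sqrt{2N\Lambda}\,\tau/\eta .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $E=\{j:\Inf_j(a)>d^{-0.9}\|a\|_2^2\}$, so that $\#E\le Nd^{0.9}$. Obtain
$\tilde a$ from $a$ by setting the variables in $E$ to zero. Then $\tilde a$
satisfies the same hypotheses as $a$, and $(ba)_S=(b\tilde a)_S$ when
$S\cap E=\emptyset$.

The positive operator $\sum_\al\tilde a_\al\tilde a_\al^*$ has trace at most
$\|a\|_2^2$. Let $\Pi$ be its spectral projection for the eigenvalues
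exceeding $d^{-0.04}\|a\|_2^2$. The rank of $\Pi$ is at most $d^{0.04}$, and the
first inequality in \eqref{crude} gives
\begin{equation}\label{smalleig}
\|b(I-\Pi)\tilde a\|_2\le\Lambda^{1/2}d^{-0.02}\|a\|_2\|b\|_2
\le d^{-0.01}\|a\|_2\|b\|_2 .
\end{equation}
Apply Lemma \ref{hankel} to $\langle\tilde a,e\rangle$ for each $e$ in an
orthonormal basis of the range of $\Pi$, with $\tau=d^{-0.45}\|a\|_2$ and
$\eta=d^{-0.4}$. Adding squares, we get
\[
2^{m/2}\|H_{\Pi\tilde a}\|
\le d^{0.02}N^2\Lambda^2\big(d^{-0.8}R+d^{-0.05}\|a\|_2\big)
\le d^{-3/4}R+d^{-0.01}\|a\|_2 .
\]
Use this in Lemma \ref{product} for $b\,\Pi\tilde a$, and add \eqref{smalleig}.
\end{proof}

\section{Upper bound for the Bohr sum: Theorem \ref{sumupper}}

Assume \eqref{range}. Put $\ell=\lfloor\la\rfloor$, so that $2m<\ell\le N$, and
\[
Z=(1-r^2)^{-d/2}=e^{\la/2}\big(1+O(\la^2/d)\big).
\]
Give $\N^d$ the probability measure $\Prob(\gamma)=Z^{-2}r^{2|\gamma|}$, under
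which the coordinates are independent geometric variables. For
$x=\pm\la^{-1/2}$,
\[
\E e^{x(|\gamma|-\la)}=e^{-x\la}\Big(\frac{1-r^2}{1-e^xr^2}\Big)^d
=\exp\big(\la(e^x-1-x)+o(1)\big)=O(1).
\]
Consequently
\begin{equation}\label{moments}
\Prob(|\gamma|=k)=O\big(e^{-|k-\ell|/\sqrt\la}\big),\qquad
\E(|\gamma|-\ell)^2=O(\la).
\end{equation}
Call $k$ \emph{central} if $|k-\ell|\le\la^{2/3}$. By \eqref{knese} and
\eqref{moments}, every $f\in\mA_d$ satisfies
\begin{equation}\label{tail}
\begin{aligned}
\sum_{k\text{ not central}}\ \sum_{|\al|=k+1}|f_\al|r^{|\al|}
&\le(1-|f_0|^2)\,rZ\sum_{k\text{ not central}}\Prob(|\gamma|=k)^{1/2}\\
&\le c\la^{-2}(1-|f_0|^2)\,rZ .
\end{aligned}
\end{equation}

For the central degrees we use Agler's realization theorem (see \cite{AM}).
It provides a Hilbert space $\mH$, orthogonal projections $P_1,\dots,P_d$ with
sum $I$, and a contraction
$\left(\begin{smallmatrix}f_0&B\\C&D\end{smallmatrix}\right)$ on $\C\oplus\mH$
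such that, with $P(z)=\sum_jz_jP_j$,
\[
f=f_0+\sum_{k\ge0}F^{(k)},\qquad F^{(k)}(z)=BP(z)(DP(z))^kC .
\]
We have $\|D\|\le1$ and $|B||C|\le1-|f_0|^2$. By homogeneity in $B$ and $C$,
it is enough to show that
\begin{equation}\label{goal}
\sum_{k\text{ central}}M_r(F^{(k)})\le\big(1+O(1/\la)\big)rZ
\end{equation}
whenever $|B|=|C|=1$ and $\|D\|\le1$.

Let $y_t=\sqrt{2/m}\,\sin(\pi t/m)$ for $0\le t\le m$, and $y_t=0$ for all
other integers $t$. Then $\sum y_t^2=1$ and
$\sum(y_{t+1}-y_t)^2\le2\pi^2/m^2$, so
\[
\omega_k:=\sum_ty_ty_{t+\ell-k}=1-\frac12\sum_t(y_t-y_{t+\ell-k})^2
\ge1-\frac{\pi^2(k-\ell)^2}{m^2}.
\]
Since $m$ is comparable to $\la$, for central $k$ we have $\omega_k\ge1/2$ and
$\omega_k^{-2}\le1+O((k-\ell)^2/\la^2)$. So \eqref{moments} gives
\begin{equation}\label{weights}
\Big(\sum_{|\gamma|\text{ central}}r^{2|\gamma|}\omega_{|\gamma|}^{-2}\Big)^{1/2}
\le\big(1+O(1/\la)\big)Z .
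\end{equation}

Define
\[
a_j(z)=\sum_{t=0}^my_tP_j(DP(z))^{\ell-t}C,\qquad
b_j(z)=\sum_{t=0}^my_tB(P(z)D)^tP_j .
\]
Multiplying out, we find $\sum_jz_jb_ja_j=\sum_k\omega_kF^{(k)}$. Therefore
\begin{equation}\label{split}
\sum_{k\text{ central}}M_r(F^{(k)})
\le r\sum_{j=1}^d\ \sum_{|\gamma|\text{ central}}
|(b_ja_j)_\gamma|\,\frac{r^{|\gamma|}}{\omega_{|\gamma|}} .
\end{equation}
On the torus $P(z)$ is unitary and terms of different degrees are orthogonal.
Hence
\begin{equation}\label{flux}
\sum_j\|a_j\|_2^2\le1,\qquad\sum_j\|b_j\|_2^2\le1 .
\end{equation}

The terms of $a_j$ have degrees in $[\ell-m,\ell]\subset(m,N]$. For a tuple $T$
of contractions, $\sum_jP_j\otimes T_j$ is a contraction, so
$\|\langle a_j,e\rangle\|_A\le\sum_ty_t\le\sqrt m$ for unit vectors $e$. Thus
Lemma \ref{key} applies to $a_j,b_j$ with $R=\sqrt m$ and provides a set $E_j$.
By that lemma, \eqref{weights} and Cauchy-Schwarz, those $\gamma$ which are
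subsets of $[d]\setminus E_j$ contribute at most
\[
\big(1+O(1/\la)\big)Z\big(\|a_j\|_2+d^{-3/4}\sqrt m\big)\|b_j\|_2
\]
to the inner sum in \eqref{split}.

Every other $\gamma$ has an entry at least $2$ or a nonzero entry in $E_j$.
These $\gamma$ have total probability at most $dr^4+r^2\#E_j\le d^{-0.09}$. By
\eqref{crude} and Cauchy-Schwarz they contribute at most
\[
2Zd^{-0.045}\Lambda^{1/2}\|a_j\|_2\|b_j\|_2\le Zd^{-0.04}\|a_j\|_2\|b_j\|_2 .
\]
Finally, \eqref{flux} gives $\sum_j\|a_j\|_2\|b_j\|_2\le1$ and
$\sum_j\|b_j\|_2\le\sqrt d$. Summing over $j$ yields \eqref{goal}, and Theorem
\ref{sumupper} follows.

\section{Lower bound for the Bohr sum: Theorem \ref{sumlower}}

Fix a prime $n$ with $d^{2/3}\le n\le2d^{2/3}$ and let
$L=\lfloor d/n\rfloor<n$. Let $\zeta=e^{2\pi i/n}$, and let $U$ be the
$n\times n$ circulant unitary whose powers have entries
\[
(U^t)_{jk}=\frac1n\sum_{x=0}^{n-1}\zeta^{tx^2+(j-k)x}.
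\]
For $0<t<n$ these are normalized quadratic Gauss sums, so they all have modulus
$n^{-1/2}$. (This is the usual construction of mutually unbiased bases in prime
dimension.) Choose disjoint blocks $z^{(1)},\dots,z^{(L)}$ of $n$ variables
each, and let $\Delta_t$ be the diagonal matrix with diagonal $z^{(t)}$.

Given $\phi(w)=\sum_{t\ge1}\phi_tw^t\in\Sz_1$ and $1\le s\le L$, define
\begin{equation}\label{pdef}
p=\sum_{l\ge1}\ \sum_{0=t_0<\dots<t_l=s}
\Big(\prod_{i=1}^l\phi_{t_i-t_{i-1}}\Big)\,
e_1^*U^{t_l-t_{l-1}}\Delta_{t_{l-1}}\cdots\Delta_{t_1}U^{t_1-t_0}e_1 .
\end{equation}

\begin{lemma}\label{chain}
The polynomial $p$ belongs to $\mA_d$, it has $|p_0|\le n^{-1/2}$, and
\[
\|p_r\|_1=\sum_{l\ge1}r^{l-1}n^{l/2-1}
\sum_{0=t_0<\dots<t_l=s}\ \prod_{i=1}^l|\phi_{t_i-t_{i-1}}| .
\]
\end{lemma}

\begin{proof}
The matrix product in \eqref{pdef} consists of $n^{l-1}$ monomials of degree
$l-1$, with coefficients of modulus $n^{-l/2}$. Different sequences $(t_i)$ use
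different sets of blocks, so they share no monomial. This proves the last two
assertions.

Now substitute commuting contractions $T$ on a Hilbert space $\mathcal K$, and
write $U$ for $U\otimes I$. For $v\in\mathcal K$ define vectors in
$\C^n\otimes\mathcal K$ by $x_0=e_1\otimes v$ and
\[
x'_t=\sum_{0\le k<t}\phi_{t-k}U^{t-k}x_k\quad(1\le t\le s),\qquad
x_t=\Delta_t(T)x'_t\quad(1\le t<s).
\]
Then $p(T)v=(e_1^*\otimes I)x'_s$. The sequence $(U^{-t}x'_t)$ is an initial
segment of the convolution of $(U^{-k}x_k)_{k<s}$ with the coefficients of
$\phi$. This convolution is contractive on $\ell^2$ because $|\phi|\le1$. Hence
\[
\sum_{t=1}^s|x'_t|^2\le\sum_{t=0}^{s-1}|x_t|^2
\le|v|^2+\sum_{t=1}^{s-1}|x'_t|^2,
\]
and so $|p(T)v|\le|x'_s|\le|v|$.
\end{proof}

We choose $\phi$ by means of the following result.

\begin{theorem}[Bombieri-Bourgain \cite{BB}]\label{BBthm}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for
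$1/\sqrt2\le\rho<1$,
\[
\sup_{\psi\in\Sz_1}\sum_{t\ge0}|\psi_t|\rho^t
\ge\frac1{\sqrt{1-\rho^2}}
-C_\epsilon\Big(\log\frac1{1-\rho}\Big)^{3/2+\epsilon}.
\]
\end{theorem}

Assume \eqref{range}. We tune the construction to a radius $\sigma$ slightly
larger than $r$, which is what produces the term $1/(2\la)$. Put
\[
\sigma=r(1+1/\la),\qquad\rho^2=\frac1{1+n\sigma^2},\qquad
\theta=1-\rho^2=n\sigma^2\rho^2 .
\]
Then $\theta$ is comparable to $d^{-1/3}\log d$. Let
$q(t)=\theta\rho^{2(t-1)}$, $t\ge1$, be the geometric distribution. Take a
nearly extremal $\psi$ in Theorem \ref{BBthm} with $\epsilon=1/2$, and set
\[
\phi(w)=w\psi(w),\qquad
\tilde q(t)=|\phi_t|\sqrt{q(t)}=\sigma\sqrt n\,|\phi_t|\rho^t .
\]
Then $\sum_t\tilde q(t)\ge1-O(\sqrt\theta\log^2d)\ge1-d^{-1/7}$. Since
$\sum|\phi_t|^2\le1$, Cauchy-Schwarz gives $\sum_t\tilde q(t)\le1$ and
\[
\|\tilde q-q\|_{\ell^1}
\le\Big(\sum_t\big(|\phi_t|-\sqrt{q(t)}\big)^2\Big)^{1/2}\le2d^{-1/14}.
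\]
By telescoping, the convolution powers satisfy
\begin{equation}\label{conv}
\|\tilde q^{*l}-q^{*l}\|_{\ell^1}\le2l\,d^{-1/14}.
\end{equation}
With $\xi=r/\sigma<1$, the formula in Lemma \ref{chain} becomes
\begin{equation}\label{renewal}
\|p_r\|_1=\frac{\rho^{-s}}{\sigma n}\sum_{l\ge1}\xi^{l-1}\tilde q^{*l}(s).
\end{equation}

It remains to choose $s$. Let $h=\lfloor1/(\theta\la^2)\rfloor$ and
$l_0=\lceil\la^3\rceil$, and note that $1\le h<L$. For $L-h<s\le L$ we have
$\theta s=d\sigma^2+O(\la^{-2})$. Also,
\[
q^{*l}(s)=\theta\binom{s-1}{l-1}\theta^{l-1}(1-\theta)^{s-l}.
\]
Sum over $l$ by the binomial theorem, and bound the terms with $l>l_0$ by
Markov's inequality. As $d\sigma^2(1-\xi)=1+1/\la$, this gives
\[
\sum_{l\le l_0}\xi^{l-1}q^{*l}(s)
\ge\theta\Big(\big(1-\theta(1-\xi)\big)^{s-1}-\frac{\theta s}{l_0}\Big)
=\theta e^{-1-1/\la}\big(1+O(\la^{-2})\big).
\]
By \eqref{conv}, replacing $q$ with $\tilde q$ changes the average of the left
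side over these $h$ values of $s$ by at most
$2l_0^2d^{-1/14}/h=O(\theta\la^{-2})$. So for at least one such $s$ the same
lower bound holds for $\tilde q$. Fix this $s$. Since
\[
\rho^{-s}=\exp\Big(\frac{d\sigma^2}2+O(\la^{-2})\Big)
=\exp\Big(\frac\la2+1+\frac1{2\la}+O(\la^{-2})\Big)
\]
and $\theta/(\sigma n)=\sigma\rho^2$, formula \eqref{renewal} gives
\[
\|p_r\|_1\ge\sigma e^{\la/2-1/(2\la)}\big(1-O(\la^{-2})\big)
\ge\Big(1+\frac1{2\la}-O(\la^{-2})\Big)re^{\la/2}.
\]
The constant term has modulus at most $d^{-1/3}$, whereas
$re^{\la/2}\ge d^{-1/4}$. It is therefore absorbed in the error term, and
Theorem \ref{sumlower} is proved.

\section{Bounds for the Bohr-Agler radius: Theorem \ref{main}}

The equation $We^W=d/4$ implies $W\sim\log d$ and
\begin{equation}\label{half}
2re^{\la/2}=(\la/W)^{1/2}e^{(\la-W)/2}.
\end{equation}
Below, $\kappa$ is a large absolute constant. We take $d$ so large that
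$W\ge\kappa$, and then the implied constants do not depend on $\kappa$.

For the lower bound let $\la=W-\kappa/W$. By Theorem \ref{sumupper} and
\eqref{half}, every $f\in\mA_d$ satisfies
\[
\|f_r\|_1\le|f_0|+\tfrac12(1-|f_0|^2)\le1 .
\]
Thus $dK(\mA_d)^2\ge W-\kappa/W$.

For the upper bound let $\la=W-1/W+\kappa/W^2$, and take $p$ from Theorem
\ref{sumlower}. Let $M'_r$ denote the part of the sum $M_r$ with
$|\al|\le1.1\la$. By Theorem \ref{sumlower}, \eqref{tail} and \eqref{half},
\begin{equation}\label{linear}
2M'_r(p)\ge1+\frac\kappa{2W^2}-O(W^{-2}).
\end{equation}
Put $x=1-W^{-2}$ and
\[
g=\frac{x-p}{1-xp}=x-(1-x^2)\sum_{l\ge1}x^{l-1}p^l .
\]
Von Neumann's inequality for the single contraction $p(T)$ shows that
$g\in\mA_d$. Also $|g_0|\ge x-d^{-1/3}$.

The higher powers of $p$ contribute very little to $M'_r(g)$. Indeed, Theorem
\ref{sumupper} at the radius $0.9r$ gives
\[
\|p_{0.9r}\|_1\le d^{-1/3}+2re^{0.405\la}=d^{-0.095+o(1)}.
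\]
The $\ell^1$ norm is submultiplicative and $0.9^{-1.1\la}\le d^{0.116}$, so
\[
\sum_{l\ge2}M'_r(p^l)\le0.9^{-1.1\la}\sum_{l\ge2}\|p_{0.9r}\|_1^l\le d^{-0.07}.
\]
Together with \eqref{linear}, this shows that for large $\kappa$
\[
\|g_r\|_1-1\ge(1-x)\Big((1+x)\big(M'_r(p)-d^{-0.07}\big)-1\Big)-d^{-1/3}
\ge W^{-4}-d^{-1/3}>0 .
\]
Hence $dK(\mA_d)^2\le W-1/W+\kappa/W^2$. Iterating the equation
$W=\log d-\log4-\log W$ gives the stated expansion and finishes the proof of
Theorem \ref{main}.

Two questions are left open. The first is whether $K_d$ has the same constant
term, that is, whether Corollary \ref{classical} is an equality. Our argument
does not decide this, because \eqref{flux} depends on the realization formula.
The second is whether $dK(\mA_d)^2=W-(1+o(1))/W$, as the construction suggests.

\end{document}
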